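\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Instanton L-space knots and fixed points of monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the pseudo-Anosov monodromy of a hyperbolic instanton L-space knot has no fixed points. More generally, for any hyperbolic fibered knot $K\subset S^3$ of genus $g$, we compute $\dim KHI(S^3,K,g-1)$ from the fixed points of the monodromy, up to an error coming from rotated singularities. When there are no such singularities, this confirms the Kronheimer--Mrowka conjecture in Alexander grading $g-1$.
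\end{abstract}

\section{Introduction}

Instanton knot homology $KHI$ was introduced by Floer and developed by Kronheimer--Mrowka \cite{KM}. It is closely tied to $SU(2)$--representations of the knot group, and it is hard to compute. Its highest nonzero Alexander grading is the genus $g$ of the knot, and the term in this grading has dimension $1$ exactly when the knot is fibered. Kronheimer and Mrowka conjectured that $KHI$ has the same dimension as $\widehat{HFK}$ in every Alexander grading.

On the Heegaard Floer side, the term in grading $g-1$ of a fibered knot is well understood. Extending an argument of Baldwin--Hu--Sivek \cite{BHS}, Ni \cite{NiNote} showed that hyperbolic L-space knots have monodromy without fixed points. Ni \cite{NiFixed} and Ghiggini--Spano \cite{GS} then showed that this term counts fixed points in general. Much less is known for instantons. Baldwin--Sivek \cite{BSTrefoil} proved that $KHI(S^3,K,g-1)$ is nonzero for fibered $K$. Baldwin--Li--Sivek--Ye \cite{BLSY} ruled out fixed points for instanton L-space knots of genus $2$, but their proof uses a theorem of Smith \cite{Smith} which is special to that genus.

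Our main result removes the restriction on the genus. Here $K\subset S^3$ is an {\it instanton L-space knot} if $\dim I^{\#}(S^3_{p/q}(K))=p$ for some $p,q>0$. Such a knot is fibered \cite{BSLspace}.

\begin{thm}\label{thm:FPfree}
Let $K\subset S^3$ be a hyperbolic instanton L-space knot. Then the pseudo-Anosov representative of the monodromy of $K$ has no fixed points.
\end{thm}

For example, suppose that $K$ is hyperbolic, $p$ is a prime power, and every representation $\pi_1(S^3_{p/q}(K))\to SU(2)$ has abelian image. Then $K$ or its mirror is an instanton L-space knot \cite{BSStein}, so the theorem applies.

Theorem~\ref{thm:FPfree} comes from an estimate for all hyperbolic fibered knots. Call a singular fixed point of a pseudo-Anosov map {\it rotated} if its prongs are permuted nontrivially. Let $u$ be the number of rotated singularities. Let $u_+$ and $u_-$ be the numbers of those which are turned by less than half a turn counterclockwise and clockwise, respectively. Put $m=u$ if the invariant foliations are orientable and the map preserves their orientations, and $m=\min(u_+,u_-)$ otherwise. In either case $m<4g$.

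\begin{thm}\label{thm:Compare}
Let $K\subset S^3$ be a hyperbolic fibered knot of genus $g$. Then
\[
0\le \dim\widehat{HFK}(S^3,K,g-1)-\dim KHI(S^3,K,g-1)\le 2m.
\]
\end{thm}

Thus the conjecture of Kronheimer and Mrowka holds in this grading whenever $m=0$. We do not prove equality when $m>0$; see Remark~\ref{rem:Gap}.

The guiding idea is that of \cite{BHS,NiNote}: the term in grading $g-1$ is the symplectic Floer homology of the monodromy, apart from a boundary contribution which is controlled by veering. In those papers the idea is carried out through a chain of isomorphisms of Floer theories, which has no known instanton counterpart. We use instead the way in which symplectic Floer homology changes under a Dehn twist \cite{Seidel}, and show that instanton homology obeys the same inequality.

Given a diffeomorphism $\varphi$ of a genus $g$ surface $F$ with connected boundary, fixing $\partial F$, let $(Y_\varphi,K_\varphi)$ be the associated fibered knot, and put
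\[
f(\varphi)=\dim KHI(Y_\varphi,K_\varphi,[F],g-1).
\]
We write $T_\gamma$ for a Dehn twist and $i(\cdot,\cdot)$ for geometric intersection number.

\begin{prop}\label{prop:Twist}
Suppose that $Y_\varphi=S^3$, that $\gamma\subset F$ is a nonseparating curve, and that $\varphi'=T_\gamma^{\pm1}\varphi$. If neither $\varphi$ nor $\varphi'$ is right-veering, or if neither is left-veering, then
\[
f(\varphi)+f(\varphi')\ge i(\gamma,\varphi(\gamma))+2.
\]
\end{prop}

We bound $f$ from above by building a Heegaard diagram whose generators in grading $g-1$ correspond to fixed points. We then find a long, nearly straight curve $\gamma$ whose twist cancels the fixed points of $\varphi$. For this curve, Proposition~\ref{prop:Twist} turns the upper bound for $f(\varphi')$ into a lower bound for $f(\varphi)$.

The upper bound is a graded form of the inequalities of Li--Ye \cite{LYHeegaard} and Baldwin--Li--Ye \cite{BLY}. Several other steps have precedents. Lipshitz--Ozsv\'ath--Thurston \cite{LOT} read intersection numbers from bordered Floer homology. Alfieri--Tsang \cite{AT} built Heegaard diagrams from pseudo-Anosov flows. Aougab--Futer--Taylor \cite{AFT} located fixed points by crossing straight segments with their images.

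Section~\ref{sect:Pre} collects facts about pseudo-Anosov maps. Proposition~\ref{prop:Twist} is proved in Section~\ref{sect:Twist}, and the upper bound in Section~\ref{sect:Upper}. The curve $\gamma$ is constructed in Section~\ref{sect:Cancel}, and the two theorems are deduced in Section~\ref{sect:Main}.

\section{Preliminaries on pseudo-Anosov maps}\label{sect:Pre}

In this section, we fix notation for fixed points and for the behavior at the boundary.

Suppose that $\varphi$ is freely isotopic to a pseudo-Anosov map $\widetilde\varphi$. After $\partial F$ is collapsed to a puncture, $F$ has a singular flat structure in which the derivative of $\widetilde\varphi$ is $\pm\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$. Tangent lines have a well-defined slope, which $\widetilde\varphi$ multiplies by $\lambda^{-2}$.

Let $z$ be a fixed point or the puncture. If $z$ has $p$ prongs, the polar angle $\theta$ at $z$ lies in $\mathbb R/p\pi\mathbb Z$; regular points have $p=2$. The horizontal prong $\theta=0$ is sent to the prong $\theta=k\pi$ for some $0\le k<p$. An interior fixed point has index $1-p$ if $k=0$, and index $1$ otherwise. The boundary contains a Nielsen class of index $-p$ if $k=0$, and no fixed point otherwise.

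\begin{defn}
Let $N(\varphi)$ be the sum of the absolute values of the indices of the Nielsen classes of $\varphi\co F\to F$.
\end{defn}

This is a free homotopy invariant. Each interior fixed point of $\widetilde\varphi$ is a Nielsen class by itself \cite{JG}, so $N(\varphi)$ is the sum of the absolute values of the indices listed above.

Let $c(\varphi)$ be the fractional Dehn twist coefficient. It is an integer exactly when $k=0$ at the puncture. A pseudo-Anosov $\varphi$ is right-veering if and only if $c(\varphi)>0$, and left-veering if and only if $c(\varphi)<0$ \cite[Proposition~3.1]{HKM}. If $Y_\varphi=S^3$, then either $c(\varphi)=0$, or $c(\varphi)=\pm1/p$ where $p\ge2$ is the number of prongs at the puncture \cite{Gabai,KR}. In this case the isomorphism of \cite{GS} and the computation of Cotton-Clay \cite{CC} give
\begin{equation}\label{eq:HFK}
\dim\widehat{HFK}(S^3,K_\varphi,g-1)=N(\varphi)+1;
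\end{equation}
see also \cite{NiFixed}. We will not need (\ref{eq:HFK}) for Theorem~\ref{thm:FPfree}.

For a measured lamination $\mu$, let $|\mu|$ be the sum of its intersection numbers with a fixed finite filling set of curves.

\begin{lem}\label{lem:pA}
Let $\nu$ be the foliation of $F$ by lines of a slope $s\in(0,\infty)$. Let $\gamma_n$ be curves converging projectively to $\nu$, with $|\gamma_n|\to\infty$. Then $\varphi'=T_{\gamma_n}^{\pm1}\varphi$ is pseudo-Anosov for large $n$.
\end{lem}
\begin{proof}
The foliations $\nu$ and $\varphi^{-1}(\nu)$ are transverse, so $i(\mu,\nu)+i(\varphi(\mu),\nu)>0$ for all $\mu\ne0$. By compactness there is $\delta>0$ such that, for large $n$ and every $\mu$, one of $i(\mu,\gamma_n)$ and $i(\varphi(\mu),\gamma_n)$ is at least $\delta|\mu||\gamma_n|$. We have the standard estimate $|T_\gamma^{\pm1}(\mu)|\ge i(\mu,\gamma)|\gamma|-|\mu|$. So for large $n$ and every $\mu\neq0$, one of $|\varphi'^{-1}(\mu)|$ and $|\varphi'(\mu)|$ exceeds $|\mu|$. Hence no curve has a finite orbit under $\varphi'$.
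\end{proof}

\section{Instanton homology and the Dehn twist formula}\label{sect:Twist}

In this section, we prove Proposition~\ref{prop:Twist}. We assume some familiarity with sutured instanton homology $SHI$ \cite{KM}. It has dimension $1$ for a product, and it vanishes for an irreducible sutured manifold which is not taut. We suppress reversals of orientation, which do not affect dimensions, and regard maps as defined up to nonzero scalars. We will use the following results.

\begin{itemize}
\item[(I1)] The dimension of $SHI(M,\Gamma)$ is at most the number of generators of any admissible sutured Heegaard diagram for $(M,\Gamma)$ \cite[Theorem~1.1]{BLY}.
\item[(I2)] Three sutures which differ by a bypass triple in a disk give an exact triangle \cite{BSTrefoil}. The maps are induced by handle attachments to a closure. Hence they commute with the maps of disjoint bypasses, and with the maps of surgeries in the interior of $M$ \cite{BSTrefoil,LiGluing}.
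\item[(I3)] If $b\subset\partial M$ meets $\Gamma$ twice, there is an exact triangle relating $(M,\Gamma)$, $(M,T_b(\Gamma))$, and the result of attaching a contact $2$--handle along $b$ \cite{BSContact,LYHeegaard}.
\end{itemize}

Fix a nonseparating curve $a\subset F$, and let $M_a$ be $F\times[0,1]$ with a $2$--handle attached along $a\times\{0\}$. For an essential arc $e\subset F$, let $\Gamma_e$ be the suture on $M_a$ whose positive region is the complement of a neighborhood of $e$ in $F\times\{1\}$. Put
\[
V(e)=SHI(M_a,\Gamma_e),\qquad I(e)=\dim V(e).
\]
These depend only on the isotopy class of $e$, with endpoints free to slide on $\partial F$. Attach a band to $F$ at the ends of $e$, and close up $e$ over the band to a curve $\widehat e$. Then $(F\cup\mathrm{band},a,\widehat e\,)$ is a Heegaard diagram for $(M_a,\Gamma_e)$ with no nonzero periodic domains. By (I1),
\begin{equation}\label{eq:Ilei}
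I(e)\le i(a,e).
\end{equation}

\begin{lem}\label{lem:Ptolemy}
If an ideal quadrilateral in $F$ has consecutive sides $s_1,s_2,s_3,s_4$ and diagonals $e,e'$, then
\[
I(e)+I(e')\ge\max\{I(s_1)+I(s_3),\ I(s_2)+I(s_4)\}.
\]
\end{lem}
\begin{proof}
Let $s_j$ join the corners $v_j$ and $v_{j+1}$. The six sutures agree outside a disk $D\subset\partial M_a$. Inside $D$, the negative region consists of four half-disks at the corners and a band joining two of them. For the three sides of a triangle, these sutures form a bypass triple. Reversing the numbering if necessary, (I2) gives maps
\[
V(s_1)\xrightarrow{\ A\ }V(s_2)\xrightarrow{\ B\ }V(s_3)
\]
which belong to exact triangles whose third terms are the two diagonals. Thus
\begin{equation}\label{eq:ranks}
I(e)+I(e')=I(s_1)+I(s_3)+2\big(I(s_2)-\mathrm{rank}\,A-\mathrm{rank}\,B\big).
\end{equation}

We claim that $BA=0$. The attaching arc of $B$ crosses the band $s_2$ and ends on the half-disk at $v_4$. Slide it along the band towards $v_3$, out of the region where the first bypass was attached. It is now also an attaching arc for $\Gamma_{s_1}$, disjoint from that of $A$, and it cuts off a bigon from the half-disk at $v_3$. Attaching this bypass first therefore either leaves $\Gamma_{s_1}$ unchanged up to isotopy, or creates a contractible suture.

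In the former case, $\Gamma_{s_3}$ would be obtained from $\Gamma_{s_1}$ by a single bypass in $D$. This is impossible, since a nontrivial bypass in $D$ keeps one end of the band in place. In the latter case, $BA$ factors through the homology of a sutured manifold which is not taut. This proves the claim.

The last term of (\ref{eq:ranks}) is therefore nonnegative. The same argument applies to $s_2,s_3,s_4$.
\end{proof}

\begin{lem}\label{lem:Intersection}
Let $a,b\subset F$ be nonseparating curves, and let $M_{a,b}$ be the sutured manifold with Heegaard diagram $(F,a,b)$. Then $\dim SHI(M_{a,b})\ge i(a,b)$.
\end{lem}
\begin{proof}
We first show that $I(e)=i(a,e)$ for every essential arc $e$. There is an ideal triangulation of $F$ in which $a$ is the core of an annulus made of two triangles, so that every edge meets $a$ at most once. The equality holds for these edges, by (\ref{eq:Ilei}) when $i(a,e)=0$, and because $(M_a,\Gamma_e)$ is a product when $i(a,e)=1$.

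Suppose that it holds for all edges of a triangulation, and flip $e$ to $e'$. Intersection numbers with a closed curve satisfy the tropical Ptolemy relation
\[
i(a,e)+i(a,e')=\max\{i(a,s_1)+i(a,s_3),\ i(a,s_2)+i(a,s_4)\}.
\]
So Lemma~\ref{lem:Ptolemy} gives $I(e')\ge i(a,e')$, and equality follows from (\ref{eq:Ilei}). Any two ideal triangulations are related by flips \cite{Hatcher}, so the equality holds for all arcs.

Now choose $e$ meeting $b$ once, and put $e_n=T_b^n(e)$. The curve $b\times\{1\}$ meets $\Gamma_{e_n}$ twice, and attaching a contact $2$--handle along it gives $M_{a,b}$. By (I3),
\[
\dim SHI(M_{a,b})\ge i(a,e_{n+1})-i(a,e_n)
\]
for all $n$. Since $i(a,e_n)=n\,i(a,b)+O(1)$ as $n\to\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Twist}]
Taking mirrors if necessary, we may assume that neither map is right-veering. Place $\gamma$ on a page, and let $(Y_0,K_0)$ be obtained by surgery on $\gamma$ with the page framing. Floer's exact triangle \cite{Scaduto} relates the instanton knot homologies of $K_\varphi$, $K_{\varphi'}$ and $K_0$. In this triangle the bundle on one of the three manifolds, of our choice, is modified along the core of the surgery. We choose the first. As $\gamma$ is null-homologous in $S^3\setminus K_\varphi$, the modification has no effect.

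The surgery is disjoint from another page, so the triangle preserves the Alexander grading. Let $t_j$ be the map between the groups of $K_\varphi$ and $K_{\varphi'}$ in grading $j$, in whichever direction it goes.

In $Y_0$ the page compresses to a homologous Seifert surface of genus $g-1$, whose complementary sutured manifold is $M_{\gamma,\varphi^{-1}(\gamma)}$. So the group of $K_0$ is zero in grading $g$, and is $SHI(M_{\gamma,\varphi^{-1}(\gamma)})$ in grading $g-1$ \cite{KM}. It follows that $t_g$ is an isomorphism, and by Lemma~\ref{lem:Intersection},
\[
f(\varphi)+f(\varphi')\ge i(\gamma,\varphi(\gamma))+2\,\mathrm{rank}\,t_{g-1}.
\]

It remains to see that $t_{g-1}\ne0$. Baldwin and Sivek prove \cite[Theorem~1.7]{BSTrefoil} by showing that, for a fibered knot whose monodromy is not right-veering, a composition of two bypass maps has a nonzero component
\[
\Theta\co KHI(-Y,K,g-1)\to KHI(-Y,K,g).
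\]
Apply this to the source of $t_{g-1}$, and define $\Theta$ on the target by the same bypasses. By (I2), $\Theta\,t_{g-1}=t_g\,\Theta\ne0$.
\end{proof}

\section{Heegaard diagrams and the upper bound}\label{sect:Upper}

In this section, we adapt the arguments of \cite{LYHeegaard,BLY} to prove the following bound.

\begin{prop}\label{prop:Upper}
Suppose that $\varphi$ is pseudo-Anosov, $|c(\varphi)|\le1$, and $Y_\varphi$ is a rational homology sphere. Then $f(\varphi)\le N(\varphi)+1$.
\end{prop}

Let $X$ be the exterior of $K_\varphi$, with two meridional sutures. Note that $H_2(X)=0$.

\begin{lem}\label{lem:Graded}
Suppose that a sutured Heegaard diagram for $X$ has exactly one generator in its highest Alexander grading, and $n$ generators in the grading one below it. Then $f(\varphi)\le n$.
\end{lem}
\begin{proof}
Let $L_1,\dots,L_r$ be vertical arcs, one through each region of the diagram which misses the boundary. Let $X_j$ be obtained from $X_0=X$ by removing neighborhoods of $L_1,\dots,L_j$ and adding their meridians to the suture. Its diagram is obtained by puncturing $j$ regions, so $H_2(X_j)=0$. In particular $[L_{j+1}]=0$ in $H_1(X_j,\partial X_j;\mathbb Q)$.

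A properly embedded surface defines a grading on $SHI$, which is preserved by the triangles (I2) and (I3) when the surface misses the region where they take place \cite{LiSutures,LYHeegaard}. On $X_j$ this grading depends, up to a shift, only on the homology class of the surface \cite{GL}. Let $P_j(t)$ be the Poincar\'e polynomial of $SHI(X_j)$ for the restriction of $[F]$.

Let $b$ be the meridian of $L_{j+1}$. Li and Ye \cite[Section~3]{LYHeegaard} construct sutures $\Gamma_l=T_b^{\pm l}(\Gamma_0)$ on the manifold underlying $X_{j+1}$, each meeting $b$ twice. They give two exact triangles containing $SHI(\Gamma_l)\to SHI(\Gamma_{l+1})$, both supported near $b$. One is of type (I2), with third term $SHI(X_{j+1})$. The other is of type (I3), with third term $SHI(X_j)$. They prove that when $L_{j+1}$ is rationally null-homologous and $l$ is large, the map $SHI(X_j)\to SHI(\Gamma_l)$ is zero.

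The class $[F]$ pairs to zero with $b$, so we can grade both triangles by one surface which misses a neighborhood of $b$. In each grading, the difference $\dim SHI(\Gamma_{l+1})-\dim SHI(\Gamma_l)$ is then equal to the dimension for $X_j$. It is also at most the dimension for $X_{j+1}$, and has the same parity. Thus, after suitable shifts,
\begin{equation}\label{eq:Poincare}
P_0\le P_r\ \text{ coefficientwise},\qquad P_0\equiv P_r\pmod 2.
\end{equation}

Every region in the diagram of $X_r$ meets the boundary. So no two generators are joined by a rational domain, and their difference is nonzero in $H_1(X_r;\mathbb Q)$. The Euler characteristics of $SHI$ and $SFH$, graded by $H_1$ modulo torsion, agree up to a sign and a shift \cite{LYEuler}. Together with (I1), this shows that $P_r$ counts the generators by Alexander grading.

The leading coefficients of $P_0$ and $P_r$ are both $1$, so by the congruence in (\ref{eq:Poincare}) they lie in the same degree. Now compare the next coefficients.
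\end{proof}

Let $G\subset F$ be a connected graph which meets $\partial F$ in a single vertex $v_0$ and cuts $F$ into disks. Let $G^*$ be the dual graph, where the vertex $v_0^*$ of the outer face is placed on $\partial F$. Write $e^*$ for the edge dual to $e$.

Let $\psi$ be isotopic to $\varphi$ rel boundary, with $\psi(G)$ in general position to $G^*$. For a vertex $v\ne v_0$ of $G$, let $\pi(v)$ be the vertex whose dual face contains $\psi(v)$. For a vertex $w\ne v_0^*$ of $G^*$, let $\pi^*(w)$ be the vertex dual to the face containing $\psi^{-1}(w)$.

\begin{lem}\label{lem:Cells}
Suppose that every vertex of $G$ reaches $v_0$ under iteration of $\pi$, and every vertex of $G^*$ reaches $v_0^*$ under iteration of $\pi^*$. Then
\[
f(\varphi)\le\sum_{e}|\psi(e)\cap e^*|.
\]
\end{lem}
\begin{proof}
The vertices $v\neq v_0$, the edges $e$ and the inner faces $Q$ give a handle decomposition of $F$ relative to an arc of $\partial F$ around $v_0$. So the mapping torus $X$ has a handle decomposition relative to $R_-$, with $0$--handles $v$, $1$--handles $e$ and $v\times I$, $2$--handles $Q$ and $e\times I$, and $3$--handles $Q\times I$.

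The handle $v\times I$ joins $v$ to $\pi(v)$. By hypothesis these handles form a tree rooted at $R_-$, so they cancel all the $0$--handles. Dually, the handles $Q$ cancel all the $3$--handles. These cancellations only delete curves from the Heegaard diagram.

There remain a curve $\alpha_e$ for each $1$--handle $e$, and a curve $\beta_e$ for each $2$--handle $e\times I$. The set $\alpha_{e'}\cap\beta_e$ consists of one point coming from $e\times\{0\}$ if $e=e'$, together with the points of $\psi(e)\cap e'^*$, which come from $e\times\{1\}$. Up to a sign and a shift, the Alexander grading of a generator is the number of its points of the second kind. This number is $0$ for one generator, and it is $1$ for $\sum_e|\psi(e)\cap e^*|$ generators. The Alexander grading on $KHI$ is symmetric, so Lemma~\ref{lem:Graded} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Upper}]
We may assume $0\le c(\varphi)\le1$. Write $F=F_0\cup C$, where $C$ is a collar of $\partial F$. By the smoothing of $\widetilde\varphi$ in \cite[Sections~3 and~4]{CC}, there is a representative $\psi$ which restricts to an area-preserving diffeomorphism of $F_0$ with exactly $N(\varphi)$ fixed points, all nondegenerate. On $C$ it interpolates between the identity of $\partial F$ and a rotation of $\partial F_0$ by an angle in $(0,2\pi)$.

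The matrices in $SL_2(\mathbb R)$ of trace greater than $2$ form a connected set, as do those of trace less than $2$. Using Hamiltonians which are cut off slowly in the logarithm of the radius, we can therefore arrange, without creating fixed points, that $\psi(x,y)=\pm(3x,y/3)$ in a chart around each fixed point. Let $U$ be a union of much smaller open squares around the fixed points, and let $E=F_0\setminus U$. Fix $\varepsilon>0$ much smaller than the size of $U$, the width of $C$, and the minimal displacement of $\psi$ on $E$.

{\it The graph.} Let $G$ consist of a cell decomposition of $F_0$ with mesh about $\delta\ll\varepsilon$, and one radial edge $e_0\subset C$ from $v_0$ to a vertex $v_1\in\partial F_0$. In each chart, take the square grid with vertices $((j+\frac12)\delta,l\delta)$, $j,l\in\mathbb Z$, and its standard dual. A direct check shows that in the chart, $\psi(e)$ meets $e^*$ only for the horizontal edge through the origin, and then once.

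The arc $\psi(e_0)$ turns less than once around $C$. Put $v_0^*$ at the end of a radial arc which misses $e_0\cup\psi(e_0)$. Then $e_0^*$, which runs around $C$ close to $\partial F$, meets $\psi(e_0)$ once. Let the other dual edges which enter $C$ run radially to the middle of $C$ before they turn towards $v_0^*$. Every edge not yet counted is moved far from its dual edge, so
\begin{equation}\label{eq:Trace}
\sum_e|\psi(e)\cap e^*|=N(\varphi)+1.
\end{equation}

{\it The perturbation.} Draw an arrow from each vertex $v\neq v_0$ to $\pi(v)$. If $v\in E$, also draw arrows from $v$ to all vertices within $\varepsilon$ of $\psi(v)$. We claim that for small $\delta$ there is a directed path from every such $v$ to $v_1$.

In $U$ the map $\pi$ triples $|x|$, which is nonzero, so we may start in $E$. By Poincar\'e recurrence, recurrent points are dense in $E$. Choose a finite set of them in $\mathrm{int}\,E$ which is dense at a scale much smaller than $\varepsilon$. For each chosen point $q$, choose an orbit segment which starts at $q$ and ends very near $q$. When $\delta$ is small, the iterates of $\pi$ shadow these finitely many segments. So from any vertex in $E$ near $q$ we can jump onto the segment of $q$, and follow it to a vertex very near $q$. As $E$ is connected, we can continue in this way to a vertex near $\psi^{-1}(v_1)$, and from there to $v_1$. This proves the claim. The same argument for $\psi^{-1}$ gives paths from all vertices of $G^*$ to $v_0^*$.

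For each vertex other than $v_0,v_1,v_0^*$, select the first arrow of a shortest such path. To realize these arrows as $\pi$ and $\pi^*$, we must move finitely many points by $O(\varepsilon)$, none of them close to a fixed point. Move them along generic short paths, so that they meet neither each other nor the remaining vertices of $\psi(G)$ and $G^*$. Extend the motion by a vector field of size $O(\varepsilon)$ supported near the moving points, and compose $\psi$ with the resulting diffeomorphism. By the choice of $\varepsilon$, (\ref{eq:Trace}) still holds.

Now every vertex of $G^*$ reaches $v_0^*$, and the forward $\pi$--orbit of every $v\ne v_0$ returns to $v_1$. Finally, push all points $\psi(v)$ with $\pi(v)=v_1$ along $e_0$ and across $e_0^*$, by a thin finger move. The finger misses $\psi(e_0)$ and meets $G^*$ only in $e_0^*$. So it changes neither (\ref{eq:Trace}) nor $\pi^*$, and Lemma~\ref{lem:Cells} applies.
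\end{proof}

\section{Cancelling fixed points by a Dehn twist}\label{sect:Cancel}

In this section, we construct the curve to which Proposition~\ref{prop:Twist} will be applied. No Floer theory is used.

\begin{prop}\label{prop:Cancel}
Suppose that $\varphi$ is pseudo-Anosov, $Y_\varphi=S^3$ and $g\ge2$. Then there are a nonseparating curve $\gamma$ and a choice of sign such that $\varphi'=T_\gamma^{\pm1}\varphi$ is pseudo-Anosov, $Y_{\varphi'}$ is a rational homology sphere, and
\[
N(\varphi')\le i(\gamma,\varphi(\gamma))-N(\varphi)+2m.
\]
\end{prop}

The statement does not depend on the orientation of $F$, so we assume $u_-\le u_+$. If the foliations have orientations preserved by $\widetilde\varphi$, let $Z=\emptyset$. Otherwise let $Z$ be the set of rotated singularities with $k\le p/2$. In both cases exactly $m$ rotated singularities lie outside $Z$.

\begin{defn}
Let $J\subset(0,\infty)$ be an open interval. A {\it $J$--curve} is a simple closed curve whose slope lies everywhere in $J$, and which avoids the singularities and the fixed points, with one exception. Any number of parallel strands may pass through a point $z\in Z$, entering by the quadrant $0<\theta<\frac\pi2$ and leaving by the quadrant $k\pi<\theta<k\pi+\frac\pi2$.
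\end{defn}

A transverse crossing of two arcs with slopes in $J$ can be resolved so that the slopes stay in $J$. In particular, suppose that $a,b$ are $J$--curves with no common point in $Z$, and that all slopes of $b$ exceed all slopes of $a$. Resolving the crossings of $b$ with $n|a\cap b|$ parallel copies of $a$ gives a $J$--curve isotopic to $T_a^{\pm n}(b)$, with a sign independent of $n\geq0$ and of the curves.

\begin{lem}\label{lem:Curves}
For every $J$ and every $\sigma=\pm1$, there is a nonseparating $J$--curve which passes through all points of $Z$, and whose page framing in $S^3$ is not $\sigma$.
\end{lem}
\begin{proof}
Let $F^\circ$ be the complement of the singularities and the fixed points. Let $\widehat F$ be $F^\circ$ if the foliations are orientable, and their orientation double cover otherwise. For all but countably many slopes, the linear flow on $\widehat F$ is minimal. Let $J'\subset J$ be any interval, and take such a slope in $J'$.

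The first return segments to a short transversal, closed up along the transversal, generate $H_1(\widehat F)$. If the transversal is short enough, these loops can be tilted to have slopes in $J'$. Project them to $F$ and resolve their crossings, which does not change their classes modulo $2$. We conclude that the $J'$--curves in $F^\circ$ span a subspace of $H_1(F;\mathbb Z/2)$ of codimension at most $1$.

Next let $z\in Z$. If the foliations are orientable, then $\widetilde\varphi$ reverses their orientations, so $k$ is odd. In all cases, therefore, the separatrices in the two quadrants at $z$ lift to an outgoing and an incoming separatrix in $\widehat F$. By minimality we can join them after a slight tilt. Project, resolve, and keep the component through $z$. This is a $J'$--curve $a_z$ through $z$ which meets no other point of $Z$.

Choose the curves $a_z$ for disjoint intervals $J'$. Then choose two disjoint intervals $J_1<J_2$ in $J$, to the right of these and very close to a minimal slope, so that every curve with slopes in their convex hull crosses every $a_z$. Since $g\ge2$, two subspaces of codimension at most $1$ cannot be orthogonal. So there are a $J_1$--curve $d_1$ and a $J_2$--curve $d_2$ in $F^\circ$ with odd intersection number.

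Let $\tau$ be the composition of the twists along the $a_z$ described above, applied in order of decreasing slope. Then $\tau(d_1)$ and $\tau T_{d_1}^{\pm n}(d_2)$, $n\ge0$, are nonseparating $J$--curves through all points of $Z$. The page framing is a quadratic form on $H_1(F)$. If it equals $\sigma$ on $\tau(d_1)$, then on $\tau T_{d_1}^{\pm n}(d_2)$ it is a quadratic polynomial in $n$ with leading coefficient $\sigma(d_1\cdot d_2)^2\neq0$. So one of these curves has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Cancel}]
We use the Dehn twist $T$ whose handedness is as follows. Seen from a point just outside its annulus, on either side, $T$ drags points clockwise, by an amount which increases with their depth in the annulus.

Fix a slope $s>0$ whose foliation is uniquely ergodic and has no saddle connections \cite{KMS}. Let $\gamma$ be given by Lemma~\ref{lem:Curves} for a small interval $J\ni s$, and let $\varphi'=T\varphi$, where $T$ is the twist along $\gamma$. The manifold $Y_{\varphi'}$ is surgery on $\gamma\subset S^3$, with a coefficient which differs from the page framing by $1$. So it is a rational homology sphere for the appropriate $\sigma$. As $J$ shrinks to $s$, the curve $\gamma$ becomes long and dense, and converges projectively to the foliation of slope $s$. By Lemma~\ref{lem:pA} we may assume that $\varphi'$ is pseudo-Anosov.

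{\it Minimal position.} Along a lift of $\gamma$ or of $\widetilde\varphi(\gamma)$ to the universal cover, no horizontal or vertical leaf is crossed twice. So the ratio of the vertical to the horizontal length of a subarc depends only on its endpoints. This ratio lies in $J$ for $\gamma$, and in the disjoint interval $\lambda^{-2}J$ for $\widetilde\varphi(\gamma)$. Hence two such lifts meet at most once.

Put $\theta_0=\arctan s$ and $\theta_1=\arctan(\lambda^{-2}s)$; the angles below are correct up to an error which tends to $0$ with $J$.Push the strands through each $z\in Z$ very slightly into the sector $\theta_0<\theta<\theta_0+k\pi$, keeping them parallel to its sides in the first and last quadrants. Their images occupy the angles $\theta_1+k\pi<\theta<\theta_1+2k\pi$. Since $2k\le p$, these two ranges overlap only for
\begin{equation}\label{eq:Overlap}
\theta_1+k\pi<\theta<\theta_0+k\pi,
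\end{equation}
where each strand crosses each image strand once. We obtain an embedded curve, still called $\gamma$, which avoids the fixed points and satisfies $|\gamma\cap\widetilde\varphi(\gamma)|=i(\gamma,\varphi(\gamma))$.

{\it The new fixed points.} Support $T$ in a very thin annulus around $\gamma$. The fixed points of $T\widetilde\varphi$ are those of $\widetilde\varphi$, together with one point $q_x$ near each $x\in\gamma\cap\widetilde\varphi^{-1}(\gamma)$. Indeed, the displacement of $T$ along $\gamma$ runs once through the length of $\gamma$ as one crosses the annulus, and $q_x$ lies at the depth where it carries $\widetilde\varphi(x)$ back to $x$.

Choose coordinates $(t,w)$ on the annulus, with $t$ along $\gamma$, in which $T(t,w)=(t+\kappa w,w)$ for a large $\kappa>0$. The trace of the derivative of $T\widetilde\varphi$ at $q_x$ is $\kappa\,\partial_t(w\circ\widetilde\varphi)+O(1)$. So
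\begin{equation}\label{eq:Index}
\mathrm{ind}(q_x)=-\mathrm{sign}\,\partial_t(w\circ\widetilde\varphi)(x).
\end{equation}

{\it Cancellation.} Let $z$ be a fixed point or the puncture. Let $\ell$ be the strand of $\gamma$ which is closest to $z$ within some sector at $z$. We take $w$ to increase away from $z$, so that $t$ increases clockwise along $\ell$. Suppose that $x$ and $\widetilde\varphi(x)$ both lie on $\ell$, with $\widetilde\varphi(x)$ counterclockwise from $x$. Let $\eta$ be the radial path from $z$ to $q_x$. Then $T\widetilde\varphi(\eta)$ runs radially towards $\widetilde\varphi(x)$, and then clockwise along $\ell$ to $q_x$. It stays in the sector, so it is homotopic to $\eta$. Thus $q_x$ is Nielsen equivalent to $z$. If $z$ is the puncture and $k=0$, the same argument places $q_x$ in the Nielsen class of the boundary. We apply this in two cases.

First suppose that $k=0$ at $z$. As $\gamma$ is dense, each of the $p$ half-planes $\theta_0+j\pi<\theta<\theta_0+(j+1)\pi$ contains strands close to $z$. Let $\ell$ be the closest one. In suitable coordinates it is approximately the line $y=sx+\rho$, with $\rho>0$ small. It meets $\widetilde\varphi^{-1}(\ell)$ near the point $\frac{\rho}{\lambda+1}(-\frac1s,\lambda)$, whose image $\frac{\rho}{\lambda+1}(-\frac\lambda s,1)$ lies counterclockwise from it. The clockwise tangent $(1,s)$ is mapped to $(\lambda,s/\lambda)$, which points to the side of $\ell$ containing $z$. By (\ref{eq:Index}), the class of $z$ acquires $p$ new points of index $+1$. These cancel all of its index, which is $1-p$ or $-p$.

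Now suppose that $z\in Z$, or that $z$ is a regular fixed point with $k=1$. Let $\ell$ be the strand closest to $z$ in the sector $\theta_0<\theta<\theta_0+k\pi$. It meets $\widetilde\varphi(\ell)$ in a point $\widetilde\varphi(x)$ in the range (\ref{eq:Overlap}), and $x$ lies in the quadrant $0<\theta<\frac\pi2$. So $\widetilde\varphi(x)$ is counterclockwise from $x$. Followed clockwise, $\widetilde\varphi(\ell)$ runs out in the direction $\theta_1+k\pi$, and so it crosses $\ell$ away from $z$. By (\ref{eq:Index}), the class of $z$ acquires a point of index $-1$, which cancels the index of $z$.

The absolute values of the indices of the old classes and of the new points add up to $N(\varphi)+i(\gamma,\varphi(\gamma))$. We have treated every old class except $m$ rotated singularities, each of index $1$. So we have found $N(\varphi)-m$ disjoint cancelling pairs, and
\[
N(\varphi')\le N(\varphi)+i(\gamma,\varphi(\gamma))-2(N(\varphi)-m).\qedhere
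\]
\end{proof}

\section{Proofs of the main theorems}\label{sect:Main}

\begin{prop}\label{prop:Main}
Let $K\subset S^3$ be a hyperbolic fibered knot with monodromy $\varphi$. Then
\[
N(\varphi)+1-2m\le f(\varphi)\le N(\varphi)+1.
\]
\end{prop}
\begin{proof}
Since $|c(\varphi)|\le\frac12$, the upper bound is Proposition~\ref{prop:Upper}. If $g=1$, then $K$ is the figure-eight knot. Here $N(\varphi)=2$, and $f(\varphi)\ge3$ because $KHI$ categorifies the Alexander polynomial \cite{KMAlex}.

Assume $g\ge2$, and take $\gamma$ and $\varphi'$ from Proposition~\ref{prop:Cancel}. Choose an essential arc $e$ such that $\varphi(e)$ is disjoint from $\gamma$, so that $\varphi'(e)=\varphi(e)$. A pseudo-Anosov class fixes no essential arc. Taking mirrors if necessary, we may assume that $\varphi(e)$ is strictly to the right of $e$ at its initial point. Then neither $\varphi$ nor $\varphi'$ is left-veering, and $c(\varphi')\ge0$.

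Let $T_\partial$ be the right-handed boundary twist. Since $c(T_\partial^{-1}\varphi)<0$, the arc $T_\partial^{-1}\varphi(e)=T_\partial^{-1}\varphi'(e)$ is strictly to the left of $e$. So $T_\partial^{-1}\varphi'$ is not right-veering, and $c(\varphi')\le1$.

Propositions~\ref{prop:Twist}, \ref{prop:Upper} and~\ref{prop:Cancel} now give, in this order,
\begin{align*}
f(\varphi)&\ge i(\gamma,\varphi(\gamma))+2-f(\varphi')\\
&\ge i(\gamma,\varphi(\gamma))+1-N(\varphi')\\
&\ge N(\varphi)+1-2m.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Compare}]
Combine Proposition~\ref{prop:Main} with (\ref{eq:HFK}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FPfree}]
By \cite{BSLspace}, $K$ is fibered and strongly quasipositive. So its open book supports the tight contact structure \cite{Hedden}, and $\varphi$ is right-veering \cite{HKM}. Hence $c(\varphi)=1/p$, and $\widetilde\varphi$ moves each prong at the puncture to an adjacent one. If the invariant foliations are orientable, it follows that $\widetilde\varphi$ reverses their orientations. Therefore $m=\min(u_+,u_-)$, and $2m\le u$.

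By \cite{LYLarge} and \cite[Theorem~1.7]{BSTrefoil}, we have $f(\varphi)=1$ and $\Delta_K(t)=t^g-t^{g-1}+\cdots$. So $\varphi$ has trace $1$ on $H_1(F)$, and its Lefschetz number is $0$. The positive indices of its Nielsen classes thus add up to $N(\varphi)/2$. Each rotated singularity has index $1$, so $u\le N(\varphi)/2$. By Proposition~\ref{prop:Main},
\[
1=f(\varphi)\ge N(\varphi)+1-u\ge\tfrac12N(\varphi)+1.
\]
Hence $N(\varphi)=0$, and $\widetilde\varphi$ has no fixed points.
\end{proof}

\begin{rem}\label{rem:Gap}
The term $2m$ enters only through Proposition~\ref{prop:Cancel}. At a singularity with $k>p/2$, the strand needed for the cancellation would form a bigon with its image, so our twist does not cancel singularities which turn in opposite directions at the same time. The conjecture of Kronheimer and Mrowka predicts that $f(\varphi)=N(\varphi)+1$ in all cases covered by Proposition~\ref{prop:Main}.
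\end{rem}

\end{document}
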